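\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,times}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}

\title{Optimal fractional decoding by a single substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a codeword of an $(n,k)$ code has been corrupted in storage, and that the decoder may download only an $\alpha$ proportion of it. Tamo, Ye, and Barg proved that the best codes correct exactly $\lfloor(n-k/\alpha)/2\rfloor$ errors in this setting. They showed that this number is attained by Folded Reed-Solomon codes and, under a divisibility condition, by Reed-Solomon codes with evaluation points in a subfield. We give a short, self-contained proof of their theorem. The new step concerns Reed-Solomon codes. We arrange the data in a bivariate polynomial from which it is recovered by one substitution and one division. This replaces the annihilator polynomials and the recursive interpolation of the known proofs, and it also removes the divisibility condition.
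\end{abstract}

\section{Introduction}
In a distributed storage system, much of the cost of decoding lies in moving data from the nodes to the decoder. For the repair of an erased node this cost was studied by {\sc Dimakis} et al.~\cite{Dimakis10}, and in the case of Reed-Solomon (RS) codes by {\sc Guruswami} and {\sc Wootters} \cite{GW17}. {\sc Tamo}, {\sc Ye}, and {\sc Barg} \cite{TYB} asked the corresponding question for errors: how many corrupted nodes can be tolerated when only a given proportion of the stored symbols may be transmitted? The purpose of this paper is to give a simpler proof of their answer.

Throughout the paper $B=\FF_q$ and $1\le k\le n.$ An $(n,k,l)$ {\em array code} over $B$ is a set $\cC\subseteq(B^l)^n$ of size $q^{kl},$ not necessarily linear. An error is an arbitrary change of one coordinate $C_i\in B^l$ of a codeword $C=(C_1,\dots,C_n).$

\begin{definition}[Fractional decoding \cite{TYB}]\label{def:radius}
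Let $k/n\le\alpha\le1.$

(i) An $(n,k,l)$ array code $\cC$ corrects $t$ errors from an $\alpha$ proportion of the codeword if there are functions $f_i:B^l\to B^{m_i},$ $i=1,\dots,n,$ with $\sum_{i}m_i\le\alpha nl,$ and a decoder $g$ such that
$$
g(f_1(Y_1),\dots,f_n(Y_n))=C
$$
whenever $Y\in(B^l)^n$ differs from $C\in\cC$ in at most $t$ coordinates.

(ii) The largest such $t$ is the $\alpha$-decoding radius $r_\alpha(\cC).$ The largest radius of an $(n,k,l)$ array code, over all $q$ and $l,$ is denoted by $r_\alpha(n,k).$
\end{definition}

\begin{theorem}\label{thm:main}
For every real $\alpha$ with $k/n\le\alpha\le1,$
\begin{equation}\label{eq:main}
r_\alpha(n,k)=\lfloor(n-k/\alpha)/2\rfloor.
\end{equation}
If $\alpha=m/l$ for positive integers $m$ and $l,$ then this radius is attained by

(a) every $(n,k)$ RS code over $\FF_{q^l}$ with evaluation points in $\FF_q,$ viewed as an $(n,k,l)$ array code over $\FF_q$;

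(b) every $(n,k,l)$ Folded Reed-Solomon (FRS) code.
\end{theorem}

This is the main result of \cite{TYB} (Eq.~(3), Theorem~II.1, and Propositions~IV.3 and~V.2), where part (a) carries the additional assumption $m\mid k.$ The results of \cite{TYB} on random codes, list decoding, and regenerating codes are not considered here.

Most of the work in the original proof goes into part (a). A codeword of the RS code is described by $l$ polynomials over $B$ of degree less than $k.$ The plan of \cite{TYB}, which we keep, is to combine them into $m$ polynomials of degree about $lk/m$ whose values can be computed by the individual nodes. The difficulty is to make this combination invertible. In \cite{TYB} it is built from powers of the annihilator polynomials of $m$ disjoint sets of size $k/m,$ and it is inverted in $l-m$ successive rounds of interpolation and division. The same recursion appears in the later work of {\sc Santos} \cite{Santos19} on collaborative decoding, and of {\sc Camps-Moreno}, {\sc Matthews}, and {\sc Santos} \cite{CMS24} on algebraic geometry codes.

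Our proof needs neither the auxiliary sets nor the recursion. We treat the $m$ new polynomials as the coefficients of the powers of $y$ in one polynomial $G(x,y).$ Setting $y=x^d$ for a suitable $d$ displays $l-m+1$ of the original polynomials side by side. The other $m-1$ are stored in a multiple of $y-x^d,$ where they do not affect this substitution.

To our knowledge this decoding scheme is new, although its ingredients have precedents. Replacing $y$ by a power of $x$ is Kronecker's classical substitution. In matrix form, our combination has the staircase pattern of the zigzag matrices of {\sc De Ter\'an} et al.~\cite{DDMV16}, and when $m\mid lk$ the existence of a suitable matrix can also be deduced from their theorem on dual minimal bases. We do not use that theorem. The proofs of the upper bound and of part (b) in \cite{TYB} are already short, and we only streamline them.

Section~\ref{sec:ub} reduces error correction to recovery from erasures and derives the upper bound. Section~\ref{sec:rs} gives the new scheme and proves \eqref{eq:main} and part (a). Section~\ref{sec:frs} proves part (b) in a form that also covers multiplicity codes.

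\section{The upper bound}\label{sec:ub}

\begin{lemma}\label{lem:agree}
Fix a code $\cC$ and functions $f_1,\dots,f_n.$ A decoder for $t$ errors exists if and only if any two distinct codewords $C,C'$ satisfy $f_i(C_i)=f_i(C_i')$ for fewer than $n-2t$ indices $i.$
\end{lemma}
\begin{proof}
If the condition holds, then only the stored codeword is consistent with all but at most $t$ of the downloaded values. If it fails for $C$ and $C',$ split the indices with $f_i(C_i)\ne f_i(C'_i)$ into two sets of size at most $t.$ Overwrite $C$ with the coordinates of $C'$ on the first set, and $C'$ with those of $C$ on the second. The two corrupted words yield the same download, so no decoder is correct on both.
\end{proof}

The counting argument below is that of \cite[Theorem II.1]{TYB}. A similar one was used for secret sharing by {\sc Huang} et al.~\cite{HLKB}.

\begin{proposition}\label{prop:ub}
If an $(n,k,l)$ array code corrects $t$ errors from an $\alpha$ proportion of the codeword, then $t\le(n-k/\alpha)/2.$
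\end{proposition}
\begin{proof}
By Lemma~\ref{lem:agree}, $n-2t$ is positive, and any $n-2t$ of the values $f_i(C_i)$ distinguish all $q^{kl}$ codewords. The average of the $m_i$ is at most $\alpha l,$ so the $n-2t$ shortest of these values contain at most $(n-2t)\alpha l$ symbols of $B$ in total. Hence $kl\le(n-2t)\alpha l.$
\end{proof}

\section{Fractional decoding of RS codes with evaluation points in a subfield}\label{sec:rs}

\begin{definition}
Let $F=\FF_{q^l},$ and let $\Omega=\{\omega_1,\dots,\omega_n\}$ be a set of $n$ elements of $F.$ The code $\text{\rm RS}_F(n,k,\Omega)$ consists of the words with coordinates $C_i=h(\omega_i),$ where $h\in F[x]$ and $\deg h<k.$
\end{definition}

\begin{proposition}\label{prop:rs}
Let $\Omega\subseteq B,$ and let $m\le l$ and $K\le n$ be positive integers with $lk\le mK.$ There are $B$-linear maps $f_1,\dots,f_n:F\to B^m$ such that every codeword $C\in\text{\rm RS}_F(n,k,\Omega)$ is determined by any $K$ of the values $f_i(C_i).$
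\end{proposition}
\begin{proof}
Fix a basis $\zeta_0,\dots,\zeta_{l-1}$ of $F$ over $B$ and write $h=\sum_u\zeta_uh_u,$ where $h_u\in B[x]$ and $\deg h_u<k.$ Since $\omega_i\in B,$ the components of $C_i$ in this basis are $h_0(\omega_i),\dots,h_{l-1}(\omega_i).$

Put $d=K-k,$ so that $md\ge(l-m)k\ge0.$ The intervals $[bd,bd+d],$ $b=0,\dots,m-1,$ cover $[0,md].$ Therefore for each $u=0,\dots,l-m$ we can fix integers $a_u,b_u$ with
$$
uk=a_u+b_ud,\qquad 0\le a_u\le d,\quad 0\le b_u<m.
$$
Define
\begin{equation}\label{eq:G}
G(x,y)=\sum_{u=0}^{l-m}x^{a_u}y^{b_u}h_u(x)+(y-x^d)\sum_{j=1}^{m-1}y^{j-1}h_{l-m+j}(x).
\end{equation}
Then $\deg_yG<m$ and $\deg_xG<d+k=K.$ Let $f_i(C_i)$ be the vector of the $m$ coefficients of $G(\omega_i,y).$ By \eqref{eq:G}, it is a $B$-linear function of the components $h_u(\omega_i)$ of $C_i.$

Any $K$ of these vectors determine $G$ by interpolation in $x.$ Substituting $y=x^d$ gives
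\begin{equation}\label{eq:sub}
G(x,x^d)=h_0(x)+x^kh_1(x)+\dots+x^{(l-m)k}h_{l-m}(x),
\end{equation}
whose consecutive blocks of $k$ coefficients are the coefficients of $h_0,\dots,h_{l-m}.$ The first sum in \eqref{eq:G} is now known. Subtracting it from $G$ and dividing by $y-x^d$ gives the remaining polynomials $h_{l-m+1},\dots,h_{l-1}.$
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem~\ref{thm:main}(a)]
Let $t=\lfloor(n-k/\alpha)/2\rfloor$ and $K=n-2t,$ so that $k\le k/\alpha\le K\le n.$ If $\alpha=m/l,$ then $lk\le mK.$ By Proposition~\ref{prop:rs} and Lemma~\ref{lem:agree}, the RS code corrects $t$ errors from $nm=\alpha nl$ symbols of $B.$ For an arbitrary $\alpha,$ apply the same two statements with $l=K,$ $m=k,$ and any prime power $q\ge n.$ The downloaded proportion is then $k/K\le\alpha.$ By Proposition~\ref{prop:ub}, no code corrects more than $t$ errors.
\end{proof}

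As an example, take $k=4,$ $l=5,$ $m=3,$ and $K=7,$ a case in which $m\nmid k.$ Here $d=3,$ and $G=g_0+g_1y+g_2y^2$ with
$$
g_0=h_0-x^3h_3,\qquad g_1=xh_1+h_3-x^3h_4,\qquad g_2=x^2h_2+h_4.
$$
Each $g_j$ has degree less than $7,$ and node $i$ transmits $g_0(\omega_i),g_1(\omega_i),g_2(\omega_i).$ Identity \eqref{eq:sub} reads $g_0+x^3g_1+x^6g_2=h_0+x^4h_1+x^8h_2.$

\begin{remark}
The proof gives an efficient decoder. For each $j,$ the coefficients of $y^j$ received from the $n$ nodes form a word of $\text{\rm RS}_B(n,K,\Omega)$ with at most $t=(n-K)/2$ errors. Thus $G$ is found by $m$ calls to an ordinary RS decoder, the same number as in \cite{TYB}. The passage from $G$ to $h_0,\dots,h_{l-1}$ then takes only additions and subtractions of coefficients.
\end{remark}

\section{Folded Reed-Solomon codes and multiplicity codes}\label{sec:frs}
Choose elements $\beta_{i,j}\in B,$ $1\le i\le n,$ $1\le j\le l,$ such that $\beta_{i,j}\ne\beta_{i',j'}$ whenever $i\ne i',$ and put $P_{i,m}(x)=\prod_{j=1}^m(x-\beta_{i,j}).$ Encode a polynomial $h\in B[x]$ of degree less than $kl$ by its remainders
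\begin{equation}\label{eq:res}
C_i=h\bmod P_{i,l},\qquad i=1,\dots,n.
\end{equation}
If $q>nl$ and $\beta_{i,j}=\gamma^{(i-1)l+j-1}$ for a primitive element $\gamma$ of $B,$ then we may record $C_i$ by its values $h(\beta_{i,1}),\dots,h(\beta_{i,l}).$ This gives the $(n,k,l)$ FRS code of {\sc Guruswami} and {\sc Rudra} \cite{GR08}.

\begin{proposition}\label{prop:frs}
Let $m\le l$ and $K\le n$ be positive integers with $lk\le mK.$ Then $h$ is determined by any $K$ of the remainders $f_i(C_i)=C_i\bmod P_{i,m},$ each of which consists of $m$ symbols of $B.$
\end{proposition}
\begin{proof}
We have $f_i(C_i)=h\bmod P_{i,m},$ and these moduli are pairwise coprime. If $h$ and $h'$ share $K$ of the remainders, then $h-h'$ has a divisor of degree $mK\ge kl,$ so $h=h'.$
\end{proof}

The case $m=l,$ $K=k$ shows that \eqref{eq:res} defines an $(n,k,l)$ array code. Theorem~\ref{thm:main}(b) now follows exactly as part (a) did, with Proposition~\ref{prop:frs} in place of Proposition~\ref{prop:rs}. This finishes the proof of Theorem~\ref{thm:main}.

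\begin{remark}
In \cite[Remark V.4]{TYB}, RS codes are preferred to FRS codes because they need only $q\ge n.$ This field size is also available in \eqref{eq:res}: take distinct $\omega_1,\dots,\omega_n\in B$ and let $\beta_{i,j}=\omega_i$ for all $j.$ Node $i$ then stores the first $l$ Taylor coefficients of $h$ at $\omega_i$ and transmits the first $m$ of them. These are the univariate multiplicity codes of {\sc Rosenbloom} and {\sc Tsfasman} \cite{RT97}, whose recovery from initial segments also underlies the universally decodable matrices of {\sc Ganesan} and {\sc Vontobel} \cite{GV06}. By Proposition~\ref{prop:frs} they attain \eqref{eq:main} for $\alpha=m/l,$ with the node size of the RS codes and with no computation at the nodes.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Dimakis10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

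\bibitem{GW17}
V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, pp.~5684--5698, 2017.

\bibitem{TYB}
I.~Tamo, M.~Ye, and A.~Barg, ``Error correction based on partial information,'' arXiv:1701.06969.

\bibitem{Santos19}
W.~Santos, ``On fractional decoding of Reed-Solomon codes,'' arXiv:1904.05400, 2019.

\bibitem{CMS24}
E.~Camps-Moreno, G.~L. Matthews, and W.~Santos, ``Fractional decoding of algebraic geometry codes over extension fields,'' arXiv:2404.07201, 2024.

\bibitem{DDMV16}
F.~De~Ter\'an, F.~M. Dopico, D.~S. Mackey, and P.~Van~Dooren, ``Polynomial zigzag matrices, dual minimal bases, and the realization of completely singular polynomials,'' \emph{Linear Algebra Appl.}, vol.~488, pp.~460--504, 2016.

\bibitem{HLKB}
W.~Huang, M.~Langberg, J.~Kliewer, and J.~Bruck, ``Communication efficient secret sharing,'' arXiv:1505.07515, 2015.

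\bibitem{GR08}
V.~Guruswami and A.~Rudra, ``Explicit codes achieving list decoding capacity: Error-correction with optimal redundancy,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, pp.~135--150, 2008.

\bibitem{RT97}
M.~Yu. Rosenbloom and M.~A. Tsfasman, ``Codes for the $m$-metric,'' \emph{Probl. Inf. Transm.}, vol.~33, no.~1, pp.~45--52, 1997.

\bibitem{GV06}
A.~Ganesan and P.~O. Vontobel, ``On the existence of universally decodable matrices,'' arXiv:cs/0601066, 2006.

\end{thebibliography}

\end{document}
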